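\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\vecc}[1]{\mathbf{#1}}
\newcommand{\pos}{\mathrm{PoS}}

\title{A Short Proof of the Lower Bound on the Price of Stability\\
of Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Christodoulou, Gairing,
Giannakopoulos and Spirakis that weighted congestion games with polynomial
latencies of degree $d$ have Price of Stability at least
$(\beta_d\Phi_d)^{d+1}$. Here $\Phi_d\sim d/\ln d$ solves $x^{d+1}=(x+1)^d$, and
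$\beta_d\to 1/2$ is their explicit constant. The hard step of the original proof
identifies the profiles that are worst for a given player. We replace it by a
backward induction of a few lines, which compares each player with the next one.

With other parameters, the same argument gives the lower bound
$((1-o(1))\Phi_d)^{d+1}$. The Price of Stability therefore has asymptotically
the same base as the Price of Anarchy, $\Phi_d^{d+1}$. Both bounds are valid for
network games, and for mixed, correlated and coarse correlated equilibria.
\end{abstract}

\section{Introduction}

How much is lost when the users of a shared system act selfishly? The Price of
Anarchy (PoA)~\cite{KP99} answers this question for the most expensive
equilibrium, and the Price of Stability (PoS)~\cite{ADKTWR08} for the cheapest
one. Congestion games~\cite{Ros73} with polynomial latencies of degree at most
$d$ are a standard testing ground for both measures.

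For these games the PoA is known exactly. Aland et al.~\cite{ADGMS11} proved that
in the weighted case it equals $\Phi_d^{d+1}$, where $\Phi_d$ is the positive
solution of $x^{d+1}=(x+1)^d$. Lower bounds on the PoS are harder to obtain,
because the instance must have no cheap equilibrium at all. When the players have
equal weights, the PoS is in fact only $\Theta(d)$~\cite{CG16}.

Christodoulou, Gairing, Giannakopoulos and Spirakis~\cite{CGGS19} showed that
weights change the picture. Their main theorem is a lower bound of
$(\beta_d\Phi_d)^{d+1}$ for $d\geq 9$, where $0.38\leq\beta_d\leq 1/2$ and
$\beta_d\to1/2$. Their game is easy to describe, but their proof that it has a
unique equilibrium is long. A procedure transforms an arbitrary profile into one
of a few extremal profiles, which are then examined case by case. Its correctness
rests on the monotonicity of a function of two variables, and on an inequality for
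$\Phi_d$ that is checked partly by numerical computation
\cite[Claim~3.3, Lemmas~A.2 and~A.3]{CGGS19}. Related later
work~\cite{CF21,CGGPW23,GP23} concerns approximate equilibria. We know of no
other proof of the theorem, and of no improvement to it.

\subsection{Our Results}

Both of our bounds follow from one statement, Lemma~\ref{lem:main}.
Table~\ref{tab:results} compares them with the earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & bound on the PoS & degrees\\ \hline
upper bound~\cite{ADGMS11} & $\Phi_d^{d+1}$ & $d\geq1$\\
lower bound~\cite{CGGS19} & $(\beta_d\Phi_d)^{d+1}$ & $d\geq 9$\\ \hline
Theorem~\ref{th:main} & $(\beta_d\Phi_d)^{d+1}$ & $d\geq 1$\\
Theorem~\ref{th:base} & $\bigl(\frac{d}{1+\ln d}-2\bigr)^{d+1}
  =((1-o(1))\Phi_d)^{d+1}$ & $d\geq 6$
\end{tabular}
\caption{The Price of Stability of weighted congestion games of degree $d$.}
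\label{tab:results}
\end{table}

\paragraph{A Short Proof of the Lower Bound}
Theorem~\ref{th:main} is the main theorem of~\cite{CGGS19}, with exactly the same
constant $\beta_d$. The proof treats all degrees at once. It uses geometric sums
and the equation that defines $\Phi_d$, and needs no calculus or numerical
verification. The extension to networks carries over
(Proposition~\ref{prop:network}).

\paragraph{The Base of the Exponential}
The gap of about $2^{d+1}$ between the first two rows of
Table~\ref{tab:results} was left open in~\cite{CGGS19}. Theorem~\ref{th:base}
reduces it to $2^{o(d)}$. We do not determine the exact value of the PoS.

\paragraph{Our Techniques}
The game is that of~\cite{CGGS19}, up to scaling and the treatment of the first
and last players. The weights grow geometrically, and player $i$ chooses between
facility $i$ and a window of the next $\mu$ facilities. The plan of proving
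uniqueness by iterated dominance, the parameters in Theorem~\ref{th:main} and the
network embedding are also theirs.

What is new is the bound on the cost of a window (Claim~\ref{cl:window}). The
window of player $i$ is covered by the two strategies of player $i+1$. The one
that she plays costs exactly what she pays. The other one lacks her weight, so it
costs only a small fraction of what she would pay there. A bound on both options
of player $i+1$ thus gives a bound for player $i$, and there is no need to know
which profile is the worst.

\section{Model and Notation}

\paragraph{Weighted Congestion Games}
A game has finitely many players and facilities. Player $i$ has a weight $w_i>0$
and a family $S_i$ of sets of facilities, her strategies. Facility $j$ has a
latency function $c_j$, which is a polynomial of degree at most $d$ with
nonnegative coefficients. In a profile $\vecc s=(s_i)_i$, the load of facility
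$j$ and the cost of player $i$ are
\[
x_j(\vecc s)=\sum_{i:\,j\in s_i}w_i
\qquad\text{and}\qquad
C_i(\vecc s)=\sum_{j\in s_i}c_j(x_j(\vecc s)).
\]
We write $(s_i',\vecc s_{-i})$ for $\vecc s$ with $s_i$ replaced by $s_i'$. In a
\emph{network} game the facilities are the arcs of a directed graph, and $S_i$
consists of all simple paths from the source of player $i$ to her destination.

\paragraph{Nash Equilibria}
A probability distribution over profiles is a \emph{coarse correlated
equilibrium} if
$\mathbb E[C_i(\vecc s)]\leq\mathbb E[C_i(s_i',\vecc s_{-i})]$ for every player
$i$ and every $s_i'\in S_i$. It is a (mixed) \emph{Nash equilibrium} if it is
also a product distribution. Every correlated equilibrium is a coarse correlated
one.

\paragraph{Social Cost and Price of Stability}
The social cost of $\vecc s$ is
$C(\vecc s)=\sum_i w_iC_i(\vecc s)=\sum_j x_j(\vecc s)\,c_j(x_j(\vecc s))$.
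The PoS of a game is the least expected social cost of a Nash equilibrium,
divided by $\min_{\vecc s}C(\vecc s)$. We let $\pos_d$ be its supremum over all
games of degree at most $d$.

\section{Lower Bounds}

We first prove the theorem of~\cite{CGGS19} in Section~\ref{sec:general}, and
then improve its base in Section~\ref{sec:base}.

\subsection{General Congestion Games}\label{sec:general}

\begin{theorem}[Theorem~3.1 of~\cite{CGGS19}, stated there for $d\geq9$]
\label{th:main}
Let $d\geq1$ and $w=1+1/\Phi_d$. Let $\mu$ be the largest integer with
$w^{\mu+1}\leq w+1$, and put $\beta_d=1-w^{-\mu}$. Then
\[
\pos_d\geq(\beta_d\Phi_d)^{d+1}.
\]
\end{theorem}

This $\beta_d$ is the constant of~\cite{CGGS19}, written differently.
Appendix~\ref{app:constants} confirms this and records its size. The theorem is a
special case of the following lemma.

\begin{lemma}\label{lem:main}
Let $d,\mu$ be positive integers and $w>1$ a real. Put
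$\sigma=1+w+\dots+w^{\mu}$ and $\alpha=w^{-1}+\dots+w^{-\mu}$. If
\begin{equation}\label{eq:condition}
\left(1-\frac1\sigma\right)^d\leq w-1,
\end{equation}
then $\pos_d\geq\alpha^{d+1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The equation for $\Phi_d$ says that $w^d=\Phi_d=1/(w-1)$. In particular
$w(w-1)\leq1$, that is, $w^2\leq w+1$, so $\mu\geq1$. By the choice of $\mu$ we
have $\sigma=\frac{w^{\mu+1}-1}{w-1}\leq\frac{w}{w-1}$, and hence
$(1-1/\sigma)^d\leq w^{-d}=w-1$. So Lemma~\ref{lem:main} applies, with
$\alpha=\frac{1-w^{-\mu}}{w-1}=\beta_d\Phi_d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take $n>\mu$ players and $n+\mu$ facilities. Player $i=1,\dots,n$ has weight
$w_i=w^i$ and two disjoint strategies,
\[
s_i^*=\{i\}\qquad\text{and}\qquad\tilde s_i=\{i+1,\dots,i+\mu\}.
\]
Facilities $j>n$ have zero latency. A facility $j\leq n$ can be used by players
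$\max\{1,j-\mu\},\dots,j$. We let $M_j$ be their total weight and set
\[
c_j(x)=w^{-j}\,(x/M_j)^d .
\]
Thus facility $i$ costs $w^{-i}$ when it is fully loaded, and in every profile
\begin{equation}\label{eq:own}
C_i(s_i^*,\vecc s_{-i})\leq w^{-i},
\qquad\text{with equality if $s_k=\tilde s_k$ for all $k<i$.}
\end{equation}

Suppose that player $k$ can use facility $j\leq n$ but does not, and let $x$ be
its load. Since $M_j$ is a sum of at most $\mu+1$ consecutive powers of $w$, the
smallest of which is at most $w_k$, we have $x+w_k\leq M_j\leq\sigma w_k$. Hence
$x/(x+w_k)\leq1-1/\sigma$, and \eqref{eq:condition} gives
\begin{equation}\label{eq:absent}
c_j(x)\leq(w-1)\,c_j(x+w_k).
\end{equation}
This inequality is trivially true for $j>n$ as well.

\begin{claim}\label{cl:window}
$C_i(\tilde s_i,\vecc s_{-i})<w^{-i}$ for every player $i$ and every
$\vecc s_{-i}$.
\end{claim}

We prove the claim by backward induction on $i$. For $i=n$ the cost is zero. Let
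$i<n$, put $k=i+1$, and consider a profile $\vecc s$ with $s_i=\tilde s_i$. Player
$k$ plays one of her strategies, $s_k$; call the other one $s_k'$. Since
$\tilde s_i\subseteq s_k\cup s_k'$, applying \eqref{eq:absent} to the facilities
in $s_k'$ yields
\[
C_i(\vecc s)
\leq\sum_{j\in s_k}c_j(x_j(\vecc s))+\sum_{j\in s_k'}c_j(x_j(\vecc s))
\leq C_k(\vecc s)+(w-1)\,C_k(s_k',\vecc s_{-k}).
\]
Of the two costs of player $k$ on the right, one is at most $w^{-k}$ by
\eqref{eq:own}, and the other is less than $w^{-k}$ by induction. Therefore
$C_i(\vecc s)<w\cdot w^{-k}=w^{-i}$, which proves the claim.

\medskip
By \eqref{eq:own} and Claim~\ref{cl:window}, once all players $k<i$ play
$\tilde s_k$, player $i$ strictly prefers $\tilde s_i$, whatever the later players
do. So $\tilde{\vecc s}=(\tilde s_1,\dots,\tilde s_n)$ is a Nash equilibrium.
There is no other equilibrium, not even a coarse correlated one: the first player
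$i$ who plays $s_i^*$ with positive probability would gain by always playing
$\tilde s_i$.

It remains to compare $\tilde{\vecc s}$ with $\vecc s^*=(s_1^*,\dots,s_n^*)$. A
facility $j$ with $\mu<j\leq n$ has $M_j=(\alpha+1)w^j$. Its load is $\alpha w^j$
in $\tilde{\vecc s}$ and $w^j$ in $\vecc s^*$, so it contributes
$\alpha^{d+1}/(\alpha+1)^d$ to $C(\tilde{\vecc s})$ and $1/(\alpha+1)^d$ to
$C(\vecc s^*)$. Each facility $j\leq\mu$ contributes at most $1$ to
$C(\vecc s^*)$. Consequently
\[
\pos_d\geq\frac{C(\tilde{\vecc s})}{C(\vecc s^*)}
\geq\frac{(n-\mu)\,\alpha^{d+1}}{n-\mu+\mu(\alpha+1)^d},
\]
and the right-hand side tends to $\alpha^{d+1}$ as $n\to\infty$.
\end{proof}

\subsubsection{Network Games}

The embedding of~\cite[Proposition~3.4]{CGGS19} works for our instance too.

\begin{proposition}\label{prop:network}
Lemma~\ref{lem:main}, and hence Theorems~\ref{th:main} and~\ref{th:base}, remain
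true for network games.
\end{proposition}

\begin{proof}
Take nodes $u_1,\dots,u_{n+\mu+1}$. For each facility $j$ add an arc $(a_j,b_j)$
of latency $c_j$ on two new nodes, with zero-latency arcs from $u_j$ and
$u_{j+1}$ to $a_j$, and from $b_j$ to $u_j$ and $u_{j+1}$. Passing between $u_j$
and $u_{j+1}$, in either direction, then means using facility $j$. Player $i$ has
source $u_{i+1}$. Her destination is a new node, entered by zero-latency arcs from
$u_i$ and $u_{i+\mu+1}$, with no outgoing arcs. A simple path visits the nodes
$u_j$ in monotone order, so she has exactly two paths. They use the facilities of
$s_i^*$ and of $\tilde s_i$, respectively.
\end{proof}

\subsection{The Base of the Exponential}\label{sec:base}

The factor $1/2$ in Theorem~\ref{th:main} arises because the weights roughly
double along a window. Lemma~\ref{lem:main} allows them to grow more slowly.

\begin{theorem}\label{th:base}
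For every $d\geq6$,
\[
\pos_d\geq\left(\frac{d}{1+\ln d}-2\right)^{d+1}.
\]
In particular, $\pos_d^{1/(d+1)}\sim\Phi_d\sim d/\ln d$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Take $w=1+1/d$, and let $\mu$ be the largest integer with
$w^{\mu+1}\leq1+1/\ln d$. By maximality $w^{-\mu}<w^2\ln d/(1+\ln d)$, so
\[
d\,(1-w^{-\mu})>\frac{d-(2+1/d)\ln d}{1+\ln d}\geq\frac{d}{1+\ln d}-2>0 .
\]
Hence $\mu\geq1$, and the left-hand side is the $\alpha$ of
Lemma~\ref{lem:main}. Moreover $\sigma=d\,(w^{\mu+1}-1)\leq d/\ln d$, so
$(1-1/\sigma)^d\leq e^{-d/\sigma}\leq1/d=w-1$, and the lemma gives the lower
bound.

For the last assertion we use Lemma~\ref{lem:constants} and the theorem of Aland
et al.~\cite{ADGMS11} that every mixed Nash equilibrium of a weighted congestion
game of degree at most $d$ has expected social cost at most $\Phi_d^{d+1}$ times
the optimum.
\end{proof}

\appendix

\section{The Constants $\Phi_d$ and $\beta_d$}\label{app:constants}

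The proof of Theorem~\ref{th:main} does not use this appendix. Throughout, $w$ and
$\mu$ are as in that theorem.

The definition in~\cite[Lemma~3.2]{CGGS19} is $\beta_d=1-\Phi_d^{-m/d}$, where
\[
m=\left\lfloor\frac{d}{\ln\Phi_d}\,\ln\frac{2\Phi_d+1}{\Phi_d+1}\right\rfloor .
\]
Since $\Phi_d=w^d$ and $\frac{2\Phi_d+1}{\Phi_d+1}=\frac{w+1}{w}$, we get
$m=\lfloor\log_w(w+1)\rfloor-1=\mu$ and $\Phi_d^{-m/d}=w^{-\mu}$. So the two
definitions agree. The estimates below also appear in~\cite{CGGS19}; we include
proofs to keep the paper self-contained.

\begin{lemma}\label{lem:constants}
As $d\to\infty$, $\Phi_d\sim d/\ln d$ and $\beta_d\to1/2$. For $d\geq9$,
$0.38\leq\beta_d\leq1/2$.
\end{lemma}

\begin{proof}
We have $d\ln(1+1/\Phi_d)=\ln\Phi_d$. Together with
$\frac1{x+1}\leq\ln(1+\frac1x)\leq\frac1x$, this gives
$\Phi_d\ln\Phi_d\leq d\leq(\Phi_d+1)\ln\Phi_d$. Thus $\Phi_d\to\infty$ and
$d\sim\Phi_d\ln\Phi_d$, so $\ln d\sim\ln\Phi_d$ and $\Phi_d\sim d/\ln d$.

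From $w^{\mu+1}\leq w+1<w^{\mu+2}$ we obtain
\[
1-\frac{w^2}{w+1}<\beta_d\leq\frac{1}{w+1}<\frac12 ,
\]
and $\beta_d\to1/2$ because $w\to1$.

Finally, $w$ is the root greater than $1$ of $x^d(x-1)=1$. It decreases with $d$,
and can be located by evaluating this polynomial. For $d\geq13$ we find
$w<1.156$, so $w^2/(w+1)<0.62$. For $d=12$ we find $1.16<w<1.165$, so $\mu\geq4$
and $w^{-\mu}<1.16^{-4}<0.62$. For $9\leq d\leq11$ we find $1.1728<w<1.2$, so
$\mu\geq3$ and $w^{-\mu}<1.1728^{-3}<0.62$. In each case $\beta_d>0.38$.
\end{proof}

\end{document}
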